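\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\qq}{\mathfrak q}
\newcommand{\kk}{\mathfrak k}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bC}{\overline C}
\newcommand{\bH}{\overline H}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
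\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\title[Central comparison in arbitrary characteristic]{Central comparison for seaweed Lie algebras in arbitrary characteristic and in Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\s$ be a seaweed Lie algebra with center $Z$ and standard reductive factor $\rr$. For seaweeds in complex simple Lie algebras, Coll and Hylton showed that the maps
\[
 H^\bullet(\s,Z)\longrightarrow H^\bullet(\s,\s),\qquad
 H^\bullet(\rr)\longrightarrow H^\bullet(\s)
\]
are isomorphisms. For every seaweed of every split reductive group, we determine exactly the fields over which this theorem holds: they are those in which an explicit integer $N(\s)$ is nonzero. No characteristic is excluded in advance.

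When the center is smooth, the theorem remains true in any characteristic $p$ in a range of degrees independent of the rank. The range is $q\leq2p-4$ in simply laced type and $q\leq p-2$ in doubly laced type, and both bounds are sharp. In particular, indecomposable seaweeds of adjoint groups are complete and rigid for all $p\geq5$. The same method proves the theorem in all degrees for standard seaweeds of complex symmetrizable Kac--Moody algebras, with no finiteness condition on $\rr$.
\end{abstract}
\maketitle

\section{Introduction}
Seaweed Lie algebras, also called biparabolic, were introduced by Dergachev and Kirillov \cite{DK00} in type $A$ and by Panyushev \cite{Pan01} in general. They arise by intersecting a standard parabolic subalgebra with an opposite standard one. Their adjoint cohomology records outer derivations in degree one and first-order deformations in degree two \cite{NR67}.

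Let $k$ be a field of characteristic $p\geq0$. Let $G$ be a split connected reductive group over $k$, with Lie algebra $\g$, character lattice $X$ and simple roots $\Pi$. Two subsets $A,B\subseteq\Pi$ define a seaweed $\s=\p(A\mid B)=\rr\ltimes\n$, described in \eqref{eq:s}. Write $Z$ for its center, and put $C=A\cap B$ and $S=A\cup B$. The inclusion $Z\hookrightarrow\s$ and the projection $\s\twoheadrightarrow\rr$ induce maps of Chevalley--Eilenberg cohomology
\[
 \iota:H^\bullet(\s,Z)\longrightarrow H^\bullet(\s,\s),\qquad
 \pi:H^\bullet(\rr,k)\longrightarrow H^\bullet(\s,k).
\]
The central comparison theorem of Coll and Hylton \cite[Theorem 1.1]{CH26} says that both are isomorphisms when $k=\C$ and $\g$ is simple. Our main result gives the exact range of validity of that theorem for each individual seaweed. Define
\[
 N(\s)=t\cdot m!\cdot\prod_\Gamma r_\Gamma h_\Gamma^\vee ,
\]
where
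\begin{itemize}[leftmargin=*,itemsep=2pt]
\item $t$ is the order of the torsion subgroup of $X/\Z S$, so that $t=1$ if $G$ is adjoint or $G=GL_n$;
\item $m$ is the largest absolute value of the height of a root of $\n$, with $m=0$ if $\n=0$;
\item $\Gamma$ runs over the connected components of $S$ that are contained in $C$, and $r_\Gamma\in\{1,2,3\}$ and $h_\Gamma^\vee$ are the lacing number and dual Coxeter number of $\Gamma$.
\end{itemize}

\begin{theorem}[Exact central comparison]\label{thm:main}
The following conditions are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item $\iota$ and $\pi$ are isomorphisms in every degree;
\item $N(\s)\neq0$ in $k$.
\end{enumerate}
When they hold, there is a canonical isomorphism of graded $H^\bullet(\s,k)$-modules
\[
 H^\bullet(\s,\s)\cong H^\bullet(\rr,k)\otimes Z.
\]
Moreover, if $t\neq0$ in $k$, then $\pi$ alone is an isomorphism if and only if $m!\neq0$ in $k$.
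\end{theorem}

For the Borel subalgebra of $\mathfrak{sl}_n$ one has $N(\s)=n!$. In general the threshold can be far below the Coxeter number of $G$. For instance, a proper seaweed in $\mathfrak{gl}_n$ with $S=\Pi$ is given by two compositions of $n$, and for $p>0$ the condition is that no part exceed $p$.

At the primes dividing $N(\s)/t$ the theorem fails only in high degrees. Let $r$ be the lacing number of $G$, that is, the largest edge multiplicity of its Dynkin diagram, with $r=1$ in simply laced type.

\begin{theorem}[Stable range]\label{thm:stable}
Suppose that $p>0$ and $p\nmid t$. Then $\iota$ and $\pi$ are isomorphisms in degree $q$ whenever
\[
 q\leq2p-4\quad(r=1),\qquad q\leq p-2\quad(r=2),\qquad 3(q+1)<2p\quad(r=3).
\]
The first bound cannot be raised for any $p$, and the second cannot be raised for any odd $p$.
\end{theorem}

In characteristic zero, the assumption of finite type can be removed.

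\begin{theorem}[Kac--Moody seaweeds]\label{thm:km}
Let $\g$ be a complex symmetrizable Kac--Moody algebra, let $A,B$ be arbitrary sets of simple roots, and let $\s=\p(A\mid B)$. Then $\iota$ and $\pi$ are isomorphisms in every degree, and $H^\bullet(\s,\s)\cong H^\bullet(\rr,\C)\otimes Z$.
\end{theorem}

Over $\C$, the parabolic case of \cite{CH26} is due to Tolpygo \cite{Tol72}, and the comparison in $\mathfrak{sl}_n$ was stated by Elashvili and Rakviashvili \cite{ER16}. In positive characteristic, Gerstenhaber \cite{Ger12} computed the ordinary cohomology of the Borel subalgebra of $\mathfrak{sl}_n$ for $p>n$, leaving open the constraint needed in other types. Coll and Gerstenhaber \cite{CG16} computed the ordinary and adjoint cohomology of Lie poset subalgebras of $\mathfrak{sl}_n$ under the same hypothesis. Earlier results in small characteristic include those of Leger and Luks \cite{LL72} on Borel-like algebras and of Kuznetsov and Chebochko \cite{KC00} on deformations of classical Lie algebras. For Borel subalgebras of Kac--Moody algebras, derivations were determined by Morita and Zhao \cite{MZ08}.

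One question is left open. We do not classify all seaweeds and primes for which $\iota$ alone is an isomorphism. Section~6 settles this for Borel subalgebras of adjoint simple groups, and shows that $\iota$ is an isomorphism for all seaweeds of such a group exactly when $p=0$ or $p$ exceeds the Coxeter number. Example~\ref{ex:aff} shows that $\iota$ can be an isomorphism when $\pi$ is not.

The proof in \cite{CH26} uses complete reducibility of finite-dimensional $\rr$-modules, which is not available in our settings. We keep one idea from it, the separation of the two sides of $\n$, and otherwise work relative to a Cartan subalgebra. An $\mathfrak{sl}_2$ argument, modeled on Demazure's proof of Bott's theorem \cite{Dem76}, disposes of cohomology of weight zero. In characteristic $p$ there are also cochains whose weights are nonzero multiples of $p$. If $p\nmid N(\s)$ we exclude them by the modular form of Kostant's theorem and a linkage argument. If $p\mid N(\s)/t$ we detect them by a term of maximal norm in an Euler characteristic.

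Section~2 sets up the relative complex. Section~3 proves the stable range, Section~4 proves Theorem~\ref{thm:main}, and Section~5 proves Theorem~\ref{thm:km}. Consequences are collected in Section~6, and the examples of Section~7 establish sharpness.

\section{Root-theoretic structure and relative cochains}
Let $T$ be a split maximal torus, with Lie algebra $\h$. Let $\Delta$ be the root system, $W$ the Weyl group, $\rho$ the half-sum of the positive roots, and $e_\alpha$ the Chevalley root vectors. For $I\subseteq\Pi$, let $\Delta_I$ and $W_I$ be the corresponding subsystem and subgroup, and put
\[
 \n_I^\pm=\bigoplus_{\alpha\in\Delta_I^+}\g_{\pm\alpha},\qquad
 \kk_I=\{x\in\h:d\alpha(x)=0\text{ for all }\alpha\in I\}.
\]
Then
\begin{equation}\label{eq:s}
 \s=\p(A\mid B)=\n_A^-\oplus\h\oplus\n_B^+,\qquad
 \rr=\p(C\mid C),\qquad \n=\uu_A^-\oplus\uu_B^+,
\end{equation}
where $\uu_A^-\subseteq\n_A^-$ and $\uu_B^+\subseteq\n_B^+$ are the sums of the root spaces outside $\rr$. Every root of $\s$ has nonpositive coefficients on $A\setminus B$ and nonnegative coefficients on $B\setminus A$, and no root of $\s$ involves both sets. Hence $\uu_A^-$ and $\uu_B^+$ are ideals. The Chevalley involution interchanges the roles of $A$ and $B$.

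\subsection{The center}
The condition $t\neq0$ in $k$ says that the differentials $d\alpha\in\h^*$, $\alpha\in S$, are linearly independent. In that case, for $\mu\in\Z S$,
\begin{equation}\label{eq:dmu}
 d\mu=0\iff\mu\in p\Z S.
\end{equation}

\begin{lemma}\label{lem:center}
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item If $t\neq0$ in $k$, then $Z=\kk_S$ and $\s/Z=\bigoplus_\Gamma\s_\Gamma$. Here $\Gamma$ runs over the components of $S$, and $\s_\Gamma$ is the seaweed $\p(A\cap\Gamma\mid B\cap\Gamma)$ of the adjoint simple group of type $\Gamma$.
\item If $t=0$ in $k$, then $\iota$ or $\pi$ is not surjective in degree one.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The center is $T$-stable. A root in $\Delta_S$ is primitive in $\Z S$, so by \eqref{eq:dmu} no root vector is central. Thus $Z=\kk_S$. The simple roots identify $\h/Z$ with $k^S$, the Cartan subalgebra of the adjoint group with root system $\Delta_S$.

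(ii) Choose an additive map $\phi:\Z S\to k$ that is not of the form $\mu\mapsto d\mu(x)$ with $x\in\h$. Let $D$ be the derivation of $\s$ acting by $\phi(\mu)$ in weight $\mu$. If $\iota$ is surjective in degree one, then $D-\ad x$ has values in $Z$ for some $x\in\s$. Passing to components of weight zero, we may take $x\in\h$. Some $\alpha\in S$, say $\alpha\in B$, has $\phi(\alpha)\neq d\alpha(x)$. Hence $e_\alpha\in Z$.

It follows that $\alpha\in pX$. Since $\pair\alpha\alpha=2$, this forces $p=2$ and $[e_\alpha,e_{-\alpha}]\neq0$, so $\alpha\notin A$. Also $\alpha$ has no neighbor $\beta\in B$, because $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$. So $\alpha$ is the only root of $\s$ involving $\alpha$. The functional dual to $e_\alpha$ is therefore a cocycle that is nonzero on $\n$, and its class is not in the image of $\pi$.
\end{proof}

\emph{From now until the end of Section~4 we assume $t\neq0$ in $k$.}

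\subsection{The relative complex}
Let $M$ be $k$ or a subquotient of $\s$ formed from $T$-stable ideals. A cochain has weight $\mu$ if it shifts weights by $\mu$, and a subscript denotes a weight space. Write
\[
 \bC^\bullet(\s,M)=\Hom_\h\Bigl(\bigwedge\nolimits^\bullet(\s/\h),M\Bigr)
\]
for the complex relative to $\h$, and $\bH^\bullet(\s,M)$ for its cohomology. By \eqref{eq:dmu}, this complex is the sum of the weight spaces of $\Hom(\bigwedge^\bullet(\s/\h),M)$ with weights in $p\Z S$. Since $\h$ acts diagonally, the Hochschild--Serre spectral sequence \cite{HS53} of the subalgebra $\h$ is
\begin{equation}\label{eq:hs}
 E_2^{i,j}=\bH^i(\s,M)\otimes\bigwedge\nolimits^j\h^*\Longrightarrow H^{i+j}(\s,M).
\end{equation}
It preserves weights. Hence, for each $\mu$, the spaces $\bH^\bullet(\s,M)_\mu$ and $H^\bullet(\s,M)_\mu$ either both vanish or have the same lowest nonzero degree.

A sum of roots of $\s$ lies in $\Z C$ only if every summand does. Thus $C^\bullet(\rr,k)$ is exactly the part of $C^\bullet(\s,k)$ with weights in $\Z C$. Together with the long exact sequence of $0\to Z\to\s\to\s/Z\to0$, this gives the following criterion.

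\begin{lemma}\label{lem:criterion}
The map $\iota$ is an isomorphism if and only if $\bH^\bullet(\s,\s/Z)=0$. The map $\pi$ is an isomorphism if and only if $\bH^\bullet(\s,k)_\mu=0$ for all $\mu\notin\Z C$. In each case, vanishing in degrees at most $q$ gives an isomorphism in degrees at most $q$.\qed
\end{lemma}

\begin{lemma}\label{lem:filter}
For $\mu\in p\Z S$, the complex $\bC^\bullet(\s,M)_\mu$ has a finite filtration with associated graded complex
\[
 \bigoplus_\nu C^\bullet(\n_A^-,k)_\nu\otimes C^\bullet(\n_B^+,M)_{\mu-\nu}.
\]
\end{lemma}
\begin{proof}
Define the depth of a wedge of root vectors to be the sum of the absolute heights of its negative roots. Filter by the cochains vanishing on all wedges of depth less than a given integer. Consider the terms of the coboundary formula. Bracketing two arguments of the same sign, or letting a positive argument act on $M$, preserves the depth of the arguments. Bracketing two arguments of opposite signs, or letting a negative argument act on $M$, lowers it strictly. So the filtration is by subcomplexes, and only the terms of the first kind survive in the associated graded complex.
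\end{proof}

Filtering $M$ by height as well, we obtain
\begin{equation}\label{eq:bound}
 \dim\bH^q(\s,M)_\mu\leq\sum_{a+b=q}\dim\bigl(H^b(\n_A^-,k)\otimes H^a(\n_B^+,k)\otimes M\bigr)_\mu .
\end{equation}
By Weyl's denominator formula, for $\mu\in p\Z S$ the Euler characteristic of $\bH^\bullet(\s,M)_\mu$ is the coefficient of $e^\mu$ in
\begin{equation}\label{eq:euler}
 \ch M\cdot\sum_{u\in W_A,\ w\in W_B}\sgn(uw)\,e^{w\rho-u\rho}.
\end{equation}

\section{Invariant cohomology and the stable range}
Put $\kappa(q)=q+3$ if $r=1$, and $\kappa(q)=r(q+1)$ if $r\geq2$. Call $q$ \emph{stable} if $p=0$ or $\kappa(q)<2p$. For $p>0$ these are the degrees in Theorem~\ref{thm:stable}. We repeatedly use that $|\pair\beta\alpha|\leq r$ for roots $\beta\neq\pm\alpha$.

\subsection{Reflection in a simple root}
Let $\alpha\in I\subseteq S$. Take either $M=k$, or $M=\s/Z$ with $I=B$ and $\alpha\in C$. Let $\mm$ be the sum of the root spaces of $\n_I^+$ other than $\g_\alpha$. The copy of $SL_2$ attached to $\alpha$ acts on the complex $Y^\bullet=C^\bullet(\mm,M)$.

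\begin{lemma}\label{lem:reflect}
Let $\mu$ be a weight with $n=-\pair\mu\alpha\geq1$. Suppose that $p=0$, or that $n+|\pair\lambda\alpha|<2p$ for every weight $\lambda$ of $Y^j$ with $j\leq a$. Then
\[
 H^a(\n_I^+,M)_\mu\cong H^{a-1}(\n_I^+,M)_{\mu+(n-1)\alpha}.
\]
\end{lemma}
\begin{proof}
Write $e=e_\alpha$ and $f=e_{-\alpha}$, and let $j\leq a$. On $Y^j_\mu$ one has $fe=ef+n$. Every nonzero eigenvalue of $ef$ there is an eigenvalue of $fe$ on $Y^j_{\mu-\alpha}$. By induction, each eigenvalue of $fe$ on $Y^j_\mu$ has the form
\[
 n+(n+2)+\dots+(n+2i)=(i+1)(n+i),
\]
where $i\geq0$ and $\mu-i\alpha$ is a weight of $Y^j$. If $p>0$, the hypothesis gives $i+1\leq n+i<p$. So $fe$ is invertible on $Y^j_\mu$.

Let $K$ be the kernel of the chain map $f:Y_{\mu+\alpha}\to Y_\mu$. In degrees at most $a$, this map is surjective and $e:Y_\mu\to Y_{\mu+\alpha}/K$ is bijective. Since $\n_I^+=ke\ltimes\mm$, the complex $C^\bullet(\n_I^+,M)_\mu$ is the shifted cone of $e:Y_\mu\to Y_{\mu+\alpha}$, with term $Y^j_\mu\oplus Y^{j-1}_{\mu+\alpha}$ in degree $j$. Its quotient by $K[-1]$ has no cohomology in degrees at most $a$. Therefore
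\[
 H^a(\n_I^+,M)_\mu\cong H^{a-1}(K).
\]

Put $\mu'=s_\alpha(\mu+\alpha)=\mu+(n-1)\alpha$. The Weyl element of $SL_2$ carries $f:Y_{\mu+\alpha}\to Y_\mu$ to $-e:Y_{\mu'}\to Y_{\mu'+\alpha}$. The latter map is thus surjective in degrees at most $a$, and its kernel is isomorphic to $K$. Its shifted cone is $C^\bullet(\n_I^+,M)_{\mu'}$, so $H^{a-1}(K)\cong H^{a-1}(\n_I^+,M)_{\mu'}$.
\end{proof}

\begin{lemma}\label{lem:root}
If $\gamma\in\Delta_B^+$ is not simple and $a$ is stable, then $H^a(\n_B^+,k)_{-\gamma}=0$.
\end{lemma}
\begin{proof}
Use induction on $a$, the case $a=0$ being clear. Choose $\alpha\in B$ with $n=\pair\gamma\alpha\geq1$. Then $n\leq r$, and the weights of $Y^j$ for $j\leq a$ satisfy $|\pair\lambda\alpha|\leq ra$. Since $r(a+1)\leq\kappa(a)$, Lemma~\ref{lem:reflect} applies. It replaces $a$ by $a-1$ and $\gamma$ by $s_\alpha\gamma+\alpha$. This weight lies on the $\alpha$-string between $s_\alpha\gamma$ and $\gamma$, so it is a root. It is positive and not simple because $s_\alpha\gamma$ is positive.
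\end{proof}

\subsection{The weight-zero complex}
We first treat the one-sided seaweeds.

\begin{proposition}\label{prop:onesided}
If $A\subseteq B$ or $B\subseteq A$, then $\bH^q(\s,\s/Z)_0=0$ for all stable $q$.
\end{proposition}
\begin{proof}
By symmetry assume $A\subseteq B$, and put $M=\s/Z$. By Lemma~\ref{lem:filter}, it suffices to prove that
\[
 P(a,b,\nu)=H^b(\n_A^-,k)_\nu\otimes H^a(\n_B^+,M)_{-\nu}
\]
vanishes whenever $a+b$ is stable. We use induction on $b$.

Let $b=0$, so that we may assume $\nu=0$. Cochains of weight zero on $\n_B^+$ take values in $M^+=(\h\oplus\n_B^+)/Z$. Let $M_2\subseteq M^+$ be the sum of the nonsimple root spaces. Filtering $M_2$ by height and using Lemma~\ref{lem:root} gives $H^a(\n_B^+,M_2)_0=0$. The complex $C^\bullet(\n_B^+,M^+/M_2)_0$ is
\[
 \h/Z\longrightarrow\bigoplus_{\alpha\in B}\End(\g_\alpha),\qquad x\longmapsto(-d\alpha(x))_{\alpha},
\]
and this map is bijective. Hence $P(a,0,0)=0$.

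Let $b>0$, and suppose $P(a,b,\nu)\neq0$. Then $\nu$ is a sum of $b$ distinct roots in $\Delta_A^+$, so $n=\pair\nu\alpha\geq1$ for some $\alpha\in A=C$. Also $\nu$ is a sum of $a$ distinct positive roots minus a weight of $M$. We apply Lemma~\ref{lem:reflect} to both factors, identifying the first with $H^b(\n_A^+,k)_{-\nu}$. In each case the other factor supplies the bound on $n$:
\[
\begin{array}{c|cc|cc}
 &\multicolumn{2}{c|}{\text{first factor}}&\multicolumn{2}{c}{\text{second factor}}\\
 & n\leq & |\pair\lambda\alpha|\leq & n\leq & |\pair\lambda\alpha|\leq\\ \hline
 r=1& a+3 & b & b+1 & a+2\\
 r\geq2& r(a+1)& rb & rb & r(a+1)
\end{array}
\]
Each pair of bounds has sum $\kappa(a+b)$. The lemma therefore gives
\[
 P(a,b,\nu)\cong P\bigl(a-1,b-1,\nu-(n-1)\alpha\bigr)=0,
\]
a contradiction.
\end{proof}

The passage to two sides is a variant of \cite[Proposition 3.4]{CH26}.

\begin{theorem}\label{thm:zero}
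For every seaweed and every stable $q$, one has $\bH^q(\s,\s/Z)_0=0$.
\end{theorem}
\begin{proof}
Put $\qq_A^-=\s/\uu_B^+\cong\p(A\mid C)$ and $\qq_B^+=\s/\uu_A^-\cong\p(C\mid B)$. The sequence of $\s$-modules
\[
 0\longrightarrow\s/Z\longrightarrow\qq_A^-/\kk_A\oplus\qq_B^+/\kk_B\longrightarrow\rr/\kk_C\longrightarrow0
\]
is exact. This is clear on root spaces, and in weight zero it is the sequence $0\to k^S\to k^A\oplus k^B\to k^C\to0$.

A cochain of weight zero with values in $\qq_B^+/\kk_B$ vanishes as soon as one argument lies in $\uu_A^-$, as one sees from the coefficients on $A\setminus B$. Hence
\[
 \bC^\bullet(\s,\qq_B^+/\kk_B)_0=\bC^\bullet(\qq_B^+,\qq_B^+/\kk_B)_0,
\]
and likewise for $\qq_A^-$ and $\rr$. By Proposition~\ref{prop:onesided}, these three complexes have no cohomology in degrees at most $q$. The long exact sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
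Let $0\neq\nu\in\Z S$. No nonzero element of a root lattice is minuscule \cite[VIII.7.3]{Bou}, so $\pair\nu\alpha\geq2$ for some $\alpha\in\Delta_S$. Thus $\pair{p\nu}\alpha\geq2p$. On the other hand, a weight of $\bC^q(\s,M)$ is a weight of $M$ minus a sum of $q$ distinct roots, so its pairing with $\alpha^\vee$ is at most $\kappa(q)$. In stable degrees, $\bC^q(\s,M)$ is therefore concentrated in weight zero. Now apply Theorem~\ref{thm:zero} and Lemma~\ref{lem:criterion}. Sharpness is proved in Examples~\ref{ex:pgl} and~\ref{ex:so}.
\end{proof}

If $p=0$, every degree is stable and the relative complexes have weight zero. So Theorem~\ref{thm:zero} and Lemma~\ref{lem:criterion} prove Theorem~\ref{thm:main} in characteristic zero.

\section{Central comparison and ordinary cohomology}
Let $p>0$. Relative cochains factor through $\s/Z$, so Lemma~\ref{lem:center} and the K\"unneth formula give
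\begin{equation}\label{eq:kunneth}
 \bH^\bullet(\s,k)=\bigotimes_\Gamma\bH^\bullet(\s_\Gamma,k),\qquad
 \bH^\bullet(\s,\s/Z)=\bigoplus_\Gamma\Bigl(\bH^\bullet(\s_\Gamma,\s_\Gamma)\otimes\bigotimes_{\Gamma'\neq\Gamma}\bH^\bullet(\s_{\Gamma'},k)\Bigr).
\end{equation}
Since $\bH^0(\s_\Gamma,k)=k$, each of $\iota$ and $\pi$ is an isomorphism for $\s$ exactly when it is one for every $\s_\Gamma$. \emph{Until the final proof of this section, we assume that $G$ is adjoint simple and $S=\Pi$.}

Write $Q=\Z\Pi$, and let $\theta$ be the highest root. Normalize the invariant form so that short roots have squared length $2$, and put $d_\beta=(\beta,\beta)/2\in\{1,r\}$. Let
\[
 W'=\{x\in W:x\rho-\rho\in pQ\},\qquad
 \Delta'=\{\beta\in\Delta:p\mid\pair\rho\beta\}.
\]
We use three standard facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=3pt]
\item The group $W'$ is the Weyl group of $\Delta'$, and $W'\cap W_B$ is the Weyl group of $\Delta'\cap\Delta_B$. Indeed, a point stabilizer in the affine Weyl group $W\ltimes pQ$, or in $W_B\ltimes p\Z B$, is generated by the reflections it contains \cite[V.3.3]{Bou}.
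\item If $\lambda,\lambda'$ lie on no wall of a finite reflection group, then $(x\lambda,\lambda')$ is maximal for exactly one group element $x$ and minimal for exactly one. These put $x\lambda$ in the chamber of $\lambda'$ and in the opposite chamber, respectively.
\item (Kostant's theorem \cite{Kos61,FP86}, in the form of \cite[\S2.1]{PT02}.) If $p\geq h_\Gamma-1$ for the Coxeter number $h_\Gamma$ of every component $\Gamma$ of $I$, then $H^a(\n_I^+,k)$ has the weights $w\rho-\rho$, each once, where $w\in W_I$ has length $a$.
\end{enumerate}

\subsection{The case $\s=\g$}
Here $\pi$ is the identity. The vanishing half of the next statement is Whitehead's Casimir argument, carried out over $\Z$.

\begin{proposition}\label{prop:simple}
One has $H^\bullet(\g,\g)=0$ if and only if $p\nmid rh^\vee$.
\end{proposition}
\begin{proof}
The function $c(\lambda)=\frac12(\lambda,\lambda+2\rho)$ is a polynomial with integer coefficients in the simple-root coordinates of $\lambda$. Since $G$ is adjoint, these coordinates form a basis of $\h_\Z$. Hence
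\[
 \Omega=c+\sum_{\beta>0}d_\beta\,e_{-\beta}e_\beta
\]
lies in $U(\g_\Z)$. It is half the Casimir element, so it is central. It acts by $0$ on $k$ and by $c(\theta)=rh^\vee$ on $\g$. Thus $rh^\vee$ annihilates $\Ext^\bullet_{U(\g)}(k,\g)=H^\bullet(\g,\g)$.

Conversely, let $p\mid rh^\vee$. We claim that $\rho+\theta\in W\rho+pQ$. If $p\mid h^\vee$, this follows from $\rho+\theta=s_\theta\rho+h^\vee\theta$. If $p=r$, there is a simple root $\alpha$ with $\theta+\alpha\in pQ$. In Bourbaki's numbering, take $\alpha_1,\alpha_n,\alpha_2,\alpha_2$ in types $B_n,C_n,F_4,G_2$, respectively. Then $\rho+\theta\equiv s_\alpha\rho$ modulo $pQ$.

Choose $\lambda\in W(\rho+\theta)$ congruent to $\rho$ modulo $pQ$. By Weyl's character formula, the part of \eqref{eq:euler} for $M=\g$ supported on $pQ$ is
\[
 \pm\sum_{v\in W}\sum_{x\in W'}\sgn(x)\,e^{v(\lambda-x\rho)}.
\]
Both $\lambda$ and $\rho$ are regular, so by (F2) a single $x\in W'$ maximizes $|\lambda-x\rho|$. The terms of maximal norm all have the same sign and cannot cancel. Hence $\bH^\bullet(\g,\g)\neq0$.
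\end{proof}

\subsection{Proper seaweeds}
Now suppose $C\neq\Pi$. A component $\Gamma$ of $C$ has a neighbor $\alpha\notin C$. If $\theta_\Gamma$ is its highest root, then $\theta_\Gamma+\alpha$ is, up to sign, a root of $\n$. Therefore $h_\Gamma\leq m$. It follows that $m+1$ is the largest Coxeter number of a component of $A$ or $B$, and that it is attained by a component not contained in $C$. In particular,
\begin{equation}\label{eq:heights}
 1\leq\pair\rho\beta\leq m\quad(\beta\in\Delta_A^+\cup\Delta_B^+),\qquad
 \pair\rho\beta\leq m-1\quad(\beta\in\Delta_C^+).
\end{equation}

\begin{proposition}\label{prop:necessary}
If $p\leq m$, then $\pi$ is not an isomorphism.
\end{proposition}
\begin{proof}
By symmetry, assume that $B$ has a component $\Gamma\not\subseteq C$ with $h_\Gamma=m+1$. Start from a simple coroot indexed by $\Gamma\setminus C$, and add simple coroots one at a time until the highest coroot of $\Gamma$ is reached. Along the way we meet $\beta^\vee$ with $\beta\in\Delta_B^+\setminus\Delta_C$ and $\pair\rho\beta=p$.

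Take $M=k$ in \eqref{eq:euler}. The exponent $w\rho-u\rho$ lies in $\Z B$ only if $u\in W_C$. So the part supported on $p\Z B$ is
\[
 \sum_{u\in W_C}\ \sum_{x\in W'\cap W_B}\sgn(x)\,e^{u(x\rho-\rho)}.
\]
By (F1) and (F2), $|x\rho-\rho|$ is maximal only at the longest element $x_0$ of $W'\cap W_B$. Therefore $\mu=x_0\rho-\rho$ has nonzero coefficient, and $\bH^\bullet(\s,k)_\mu\neq0$. In the dominance order, $\mu\leq s_\beta\rho-\rho=-p\beta$. Thus $\mu\notin\Z C$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

For the converse, $W'$ may be large, since $p$ is allowed to be much smaller than the Coxeter number of $G$. The point is that it meets $W_AW_B$ trivially.

\begin{lemma}[Linkage]\label{lem:linkage}
Assume $p>m$. Let $u\in W_A$ and $w\in W_B$, and let $\gamma$ be a weight of $\s$ with $w\rho-u\rho+\gamma\in pQ$. Then one of the following holds:
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
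\item $\gamma=0$ and $u=w\in W_C$;
\item $u\in W_C$, $\gamma=u\alpha$ and $w=us_\alpha$, for some $\alpha\in B$;
\item $w\in W_C$, $\gamma=-w\alpha$ and $u=ws_\alpha$, for some $\alpha\in A$.
\end{enumerate}
In every case $w\rho-u\rho+\gamma=0$.
\end{lemma}
\begin{proof}
First suppose $p=r$. Then $m=1$: this is immediate if $r=2$, and in type $G_2$ the only values of $m$ are $1$ and $5$. Hence $C=\varnothing$, and all components of $A$ and $B$ are single nodes. Every coefficient of $w\rho-u\rho+\gamma$ is then $0$ or $\pm1$, so this weight is zero, and the assertion follows at once. From now on $p\nmid r$.

Let $\gamma=0$, so that $x=u^{-1}w\in W'$. Let $\lambda_A$ be the sum of the fundamental weights indexed by $\Pi\setminus A$, and define $\lambda_B$ similarly. By \eqref{eq:heights}, $\Delta'$ is disjoint from $\Delta_A\cup\Delta_B$. Thus $\lambda_A$ and $\lambda_B$ are both strictly dominant for $\Delta'\cap\Delta^+$. But
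\[
 (x\lambda_B,\lambda_A)=(w\lambda_B,u\lambda_A)=(\lambda_B,\lambda_A).
\]
By (F1) and (F2), $x=1$. This proves (i).

Let $\gamma$ be a root. By symmetry, assume $\gamma\in\Delta_B^+\cup\Delta_C$. Put $j=\pair{u\rho}\gamma$, and write $u\rho-\gamma=w\rho-p\nu$ with $\nu\in Q$. Comparing squared lengths gives
\[
 d_\gamma(1-j)=-p(w\rho,\nu)+\tfrac12p^2(\nu,\nu)\in p\Z .
\]
Hence $j\equiv1\pmod p$, and $s_\gamma u\rho\equiv u\rho-\gamma\equiv w\rho$ modulo $pQ$. Since $s_\gamma w\in W_B$, case (i) gives $u=s_\gamma w\in W_C$.

The root $\alpha=u^{-1}\gamma$ again lies in $\Delta_B^+\cup\Delta_C$, and $j=\pair\rho\alpha$. By \eqref{eq:heights}, $2-p\leq j\leq p-1$. So $j=1$ and $\alpha$ is simple, which is (ii).
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $p>m$, then $\iota$ and $\pi$ are isomorphisms.
\end{proposition}
\begin{proof}
Fact (F3) applies to both $A$ and $B$. By \eqref{eq:bound} and Lemma~\ref{lem:linkage}, $\bH^\bullet(\s,M)$ is concentrated in weight zero for all our modules $M$. Its total dimension is at most the number of triples $(u,w,\gamma)$ in the lemma with $\gamma$ a weight of $M$, counted with multiplicity. In particular, $\pi$ is an isomorphism. By \eqref{eq:euler}, the bound for $M=k$ is attained:
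\begin{equation}\label{eq:dimk}
 \dim\bH^\bullet(\s,k)=|W_C|.
\end{equation}

Define the level of a root to be the sum of the absolute values of its coefficients on $\Pi\setminus C$. Let $\n_2$ be the sum of the root spaces of $\s$ of level at least two. We show that each factor of the chain of ideals
\[
 0\subseteq\n_2\subseteq\kk_C\oplus\n\subseteq\s
\]
has zero relative cohomology. For $\n_2$ this is immediate, since the roots $\gamma$ in Lemma~\ref{lem:linkage} have level at most one.

The top factor is $\rr/\kk_C$. As in the proof of Theorem~\ref{thm:zero},
\[
 \bH^\bullet(\s,\rr/\kk_C)_0=\bH^\bullet(\rr,\rr/\kk_C)_0 .
\]
For each component $\Gamma$ of $C$, both $r_\Gamma$ and $h^\vee_\Gamma$ are at most $h_\Gamma\leq m<p$. So this space vanishes by Proposition~\ref{prop:simple} and \eqref{eq:kunneth}.

The middle factor is the direct sum of the modules $E_\alpha=k\varpi_\alpha^\vee\oplus V_\alpha$ for $\alpha\in\Pi\setminus C$. Here $\varpi_\alpha^\vee$ is the fundamental coweight, and $V_\alpha$ is the sum of the root spaces of $\s$ of level one that involve $\alpha$. By symmetry, assume $\alpha\in B\setminus A$. We must show that the connecting map
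\[
 \partial:\bH^\bullet(\s,k)\longrightarrow\bH^{\bullet+1}(\s,V_\alpha)
\]
of $0\to V_\alpha\to E_\alpha\to k\to0$ is bijective. Only the triples $(u,us_\alpha,u\alpha)$ with $u\in W_C$ contribute to the target, so it has dimension at most $|W_C|$. By \eqref{eq:dimk}, it is enough to prove injectivity.

A cochain of weight zero with values in $V_\alpha$ can be nonzero only on wedges with one factor in $V_\alpha$ and the others in $\rr$. This identifies the complexes
\[
 \bC^{\bullet+1}(\s,V_\alpha)_0\cong\bC^\bullet(\rr,\End V_\alpha)_0 .
\]
The coboundary of $\varpi_\alpha^\vee$ corresponds to minus the identity of $V_\alpha$. So, up to sign, $\partial$ is induced by the inclusion of scalars $k\to\End V_\alpha$. The trace splits this inclusion of $\rr$-modules if $p\nmid\dim V_\alpha$.

The dimension can be computed over $\C$, where $V_\alpha$ is the irreducible $\rr$-module with lowest weight $\alpha$. Weyl's formula, applied to its dual, gives
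\[
 \dim V_\alpha=\prod_{\beta\in\Delta_C^+}\frac{\pair{\rho-\alpha}\beta}{\pair\rho\beta}
 =\prod_{\beta\in\Delta_C^+}\frac{\pair\rho{(s_\alpha\beta)}}{\pair\rho\beta}.
\]
Each $s_\alpha\beta$ lies in $\Delta_B^+$, so by \eqref{eq:heights} every numerator is between $1$ and $p-1$. Thus $p\nmid\dim V_\alpha$, and $\partial$ is injective. We conclude that $\bH^\bullet(\s,\s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $p=0$ was settled in Section~3, and the case $p\mid t$ in Lemma~\ref{lem:center}(ii). Otherwise, \eqref{eq:kunneth} reduces the question to the components $\Gamma$ of $S$, and $m$ is the maximum of the integers $m_\Gamma$ attached to the seaweeds $\s_\Gamma$.

If $\Gamma\subseteq C$, then $\pi$ is the identity for $\s_\Gamma$, and $\iota$ is an isomorphism exactly when $p\nmid r_\Gamma h^\vee_\Gamma$, by Proposition~\ref{prop:simple}. If $\Gamma\not\subseteq C$, then $\pi$ is an isomorphism exactly when $p>m_\Gamma$, and in that case so is $\iota$, by Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}. This proves the equivalence and the assertion about $\pi$. The displayed formula follows from $H^\bullet(\s,Z)=H^\bullet(\s,k)\otimes Z$.
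\end{proof}

\section{Kac--Moody seaweeds}
Let $\g$ be the complex Kac--Moody algebra of a symmetrizable generalized Cartan matrix, with its usual finite-dimensional Cartan subalgebra $\h$. The simple roots are linearly independent in $\h^*$. Define $\s$, $\rr$ and $\n$ by \eqref{eq:s}; again $Z=\kk_S$. Cochains are all alternating multilinear maps, with no continuity or support condition.

The theorem of Garland and Lepowsky \cite{GL76}, \cite[\S3.2]{Kum02} says that $H^a(\n_I^+,\C)_{-\nu}$ is nonzero only if $\nu=\rho-w\rho$ for some $w\in W_I$ of length $a$. If $w\neq1$, choose $\alpha\in I$ with $s_\alpha w<w$; then $\pair{w\rho}\alpha<0$. Hence
\begin{equation}\label{eq:gl}
 H^\bullet(\n_I^+,\C)_{-\nu}\neq0\text{ and }\nu\neq0
 \quad\Longrightarrow\quad\pair\nu\alpha\geq1\text{ for some }\alpha\in I.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:km}]
The space $\Hom(\bigwedge^i(\s/\h),M)$ is a product of semisimple $\h$-modules. Since $\h$ is finite-dimensional, its cohomology commutes with products and direct sums. So \eqref{eq:hs} still holds, and the relative complex consists of cochains of weight zero. As before, $\bC^\bullet(\s,\C)=\bC^\bullet(\rr,\C)$. Comparing the two spectral sequences shows that $\pi$ is an isomorphism.

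It remains to show that $\bH^\bullet(\s,\s/Z)=0$. The proof in Section~3 applies, with every degree stable, once its three uses of finite type are replaced.

\emph{Filtrations.} The depth filtration of Lemma~\ref{lem:filter} and the height filtration of $C^\bullet(\n_B^+,M_2)_0$ are now infinite. Both are decreasing and indexed by nonnegative integers, and in each degree the cochain space is the direct product of the graded pieces. If all graded pieces are acyclic, a primitive of a cocycle is obtained by correcting one graded piece at a time. The graded pieces are still the stated tensor products, because there are finitely many $\nu$ of each height and $C^\bullet(\n_A^-,\C)_\nu$ is finite-dimensional.

\emph{Reflection.} The modules $\mm$ and $M$ of Lemma~\ref{lem:reflect} are integrable for the copy of $\mathfrak{sl}_2$ attached to $\alpha$. In particular, the Weyl element acts on $Y^\bullet$. Decompose $\bigwedge^j\mm$ into finite-dimensional $(\h+\mathfrak{sl}_2)$-modules $F$. Then
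\[
 Y^j_\mu=\prod_F\Hom(F,M)_\mu .
\]
Each $\Hom(F,M)$ is a direct sum of finite-dimensional modules, so $fe$ is invertible on every factor. The rest of the proof of Lemma~\ref{lem:reflect} is unchanged.

\emph{Choice of a simple root.} In Lemma~\ref{lem:root} and Proposition~\ref{prop:onesided} we needed a simple root pairing positively with $\gamma$, respectively $\nu$. If the group $H^a(\n_B^+,\C)_{-\gamma}$, respectively $H^b(\n_A^-,\C)_\nu$, is zero, there is nothing to prove. Otherwise \eqref{eq:gl} provides such a root. Strings of roots in the direction of a simple root are unbroken, so the induction in Lemma~\ref{lem:root} remains valid.

Proposition~\ref{prop:onesided} therefore holds in all degrees. The proof of Theorem~\ref{thm:zero} uses only that proposition, the independence of the simple roots, and the signs of root coefficients. Hence $\bH^\bullet(\s,\s/Z)=0$, and $\iota$ is an isomorphism.
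\end{proof}

\section{Consequences}
\subsection{Adjoint acyclicity of Borel subalgebras}
The threshold $p>m$ is also optimal for $\iota$ by itself in the basic case of a Borel subalgebra.

\begin{corollary}\label{cor:borel}
Let $G$ be adjoint simple with Coxeter number $h$, let $\bb$ be a standard Borel subalgebra, and let $p>0$.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item $H^\bullet(\bb,\bb)=0$ if and only if $p\geq h$.
\item The map $\iota$ is an isomorphism for every seaweed of $\g$ if and only if $p>h$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Since $N(\bb)=(h-1)!$, we need only consider $p<h$. Type $B_n$ with $n\geq2$ and $p=2n-1$ is treated in Example~\ref{ex:so}. In all other cases there is a positive root $\delta\neq\theta$ with $\pair\rho\delta=p-1$. Indeed, coroots of height $p-1$ exist, and $\theta^\vee$ is one of them only if $p=h^\vee$. As $p<h$ and $p$ is prime, this leaves type $C_n$ with $n\geq3$ and $p=n+1$, where there are at least two coroots of height $n$.

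Put $\lambda=\rho-p\delta=s_\delta(\rho+\delta)$. By \eqref{eq:euler} and Weyl's character formula, the Euler characteristic of $\bH^\bullet(\bb,\bb)_{-p\delta}$ is the coefficient of $e^\lambda$ in
\[
 \sum_{w\in W}\sgn(w)e^{w(\rho+\theta)}-\sum_{\beta>0}\sum_{w\in W}\sgn(w)e^{w\rho-\beta}.
\]
The first sum contributes nothing, because $|\rho+\delta|<|\rho+\theta|$. A root $\beta$ contributes to the second only if $|\lambda+\beta|=|\rho|$, that is,
\[
 p\,d_\delta\bigl(\pair\beta\delta-1\bigr)=d_\beta\bigl(\pair\rho\beta+1\bigr).
\]
This forces $\pair\beta\delta\geq2$. If $\beta\neq\delta$, then $\delta$ is short, $\beta$ is long, and $p(r-1)=r(\pair\rho\beta+1)$. Hence $p=r=3$. But in type $G_2$ the root whose coroot has height two is long, a contradiction. So $\beta=\delta$ and $w=s_\delta$, and the Euler characteristic is $1$.

(ii) If $p>h$, then $p\nmid N(\s)$ for every seaweed $\s$. If $p<h$, use (i). If $p=h$, the type is $A_{p-1}$, and Proposition~\ref{prop:simple} gives $H^\bullet(\g,\g)\neq0$.
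\end{proof}

\subsection{Completeness and rigidity}
A Lie algebra is called complete when its adjoint cohomology vanishes in degrees zero and one.

\begin{corollary}\label{cor:rigid}
Let $p\nmid t$, and suppose that $p\geq5$, or that $p=3$ and $G$ is simply laced. Then
\[
 H^q(\s,\s)\cong H^q(\rr,k)\otimes Z\qquad(q=0,1,2).
\]
In particular, if $G$ is adjoint and $A\cup B=\Pi$, then $\s$ is complete and has no nontrivial formal deformations.
\end{corollary}
\begin{proof}
Degree two is stable under these hypotheses, so Theorem~\ref{thm:stable} applies. In the last case $Z=0$ by Lemma~\ref{lem:center}. Then $H^2(\s,\s)=0$, which implies formal rigidity \cite{NR67}.
\end{proof}
The displayed formula fails for $p=2$ in type $A_1$ and for $p=3$ in type $B_2$, by Examples~\ref{ex:pgl} and~\ref{ex:so}.

\begin{corollary}
Let $\g$ be a complex symmetrizable Kac--Moody algebra with nonsingular Cartan matrix. If $A\cup B=\Pi$, then $H^\bullet(\s,\s)=0$. This applies to $\g$ itself and to all its standard parabolic subalgebras.
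\end{corollary}
\begin{proof}
The simple roots form a basis of $\h^*$, so $Z=0$. Apply Theorem~\ref{thm:km}.
\end{proof}

\subsection{Coefficient rings}
For adjoint $G$, the subspaces $Z$, $\rr$ and $\s$ are spanned by parts of the Chevalley basis. Thus $\iota$ and $\pi$ are defined over any commutative ring.

\begin{corollary}
For adjoint $G$, the maps $\iota$ and $\pi$ are both isomorphisms over a commutative ring $R$ if and only if $N(\s)$ is a unit in $R$.
\end{corollary}
\begin{proof}
The complexes $C^\bullet(\s,\s/Z)$ and $C^\bullet(\s,R)/C^\bullet(\rr,R)$ are bounded and consist of finite free $R$-modules. Such a complex is acyclic exactly when its reduction modulo every maximal ideal is acyclic. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}
\begin{example}[Sharpness in simply laced type]\label{ex:pgl}
Let $\s=\g=\mathfrak{pgl}_p$. Here $h=p$, so (F3) applies. Suppose $w\rho-u\rho+\gamma=-p\theta$, with $\gamma$ a weight of $\g$. The three summands have pairings with $\theta^\vee$ at least $1-p$, $1-p$ and $-2$, and these bounds add up to $-2p$. Thus $\gamma=-\theta$, $u\theta=\theta$ and $w=s_\theta u$.

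All these terms have odd degree $\ell(u)+\ell(w)$. Comparison with \eqref{eq:euler} shows that \eqref{eq:bound} is an equality in weight $-p\theta$. The lowest degree occurs for $u=1$ and equals $\ell(s_\theta)=2p-3$. Hence
\[
 H^{2p-3}(\mathfrak{pgl}_p,\mathfrak{pgl}_p)\neq0,
\]
although $Z=0$.
\end{example}

\begin{example}[Sharpness in doubly laced type]\label{ex:so}
Let $p=2n-1$ be an odd prime, and let $\bb=\h\oplus\n_\Pi^+$ in the adjoint group of type $B_n$. Since $p=h-1$, (F3) applies. In the usual coordinates $\rho=(n-\frac12,\dots,\frac12)$. Suppose
\[
 w\rho+\gamma=\rho-p\varepsilon_2,\qquad\gamma\in\Delta^+\cup\{0\}.
\]
The second coordinate on the right is $-n-\frac12$. This forces $\gamma=\varepsilon_1-\varepsilon_2$, and then
\[
 w\rho=\bigl(n-\tfrac32,\ -n+\tfrac12,\ n-\tfrac52,\ \dots,\ \tfrac12\bigr).
\]
The positive roots pairing negatively with this vector are $\varepsilon_2$, $\varepsilon_1+\varepsilon_2$, and $\varepsilon_2\pm\varepsilon_j$ for $j\geq3$. So $\ell(w)=2n-2=p-1$. By \eqref{eq:bound} and \eqref{eq:euler}, $\bH^\bullet(\bb,\bb)_{-p\varepsilon_2}$ is one-dimensional and lies in degree $p-1$. Hence
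\[
 H^{p-1}(\bb,\bb)\neq0,
\]
although $Z=0$.
\end{example}

\begin{example}[The affine algebra]\label{ex:aff}
Let $\s=\mathfrak{gl}(V)\ltimes V$ with $\dim V=n$, a maximal parabolic subalgebra of $\mathfrak{pgl}_{n+1}$. Here $m=n$, so $\pi$ is not an isomorphism for $0<p\leq n$. Nevertheless $H^\bullet(\s,\s)=0$ over every field.

To see this, put $U=V^*$. The differential of $C^\bullet(V,\s)$ is, up to sign, the multiplication $\bigwedge^qU\otimes U\otimes V\to\bigwedge^{q+1}U\otimes V$. Hence $H^0(V,\s)=V$ and $H^q(V,\s)=K_q\otimes V$ for $1\leq q\leq n$. Here $K_q$ is the kernel of $\bigwedge^qU\otimes U\to\bigwedge^{q+1}U$, a reduction of the irreducible $\mathfrak{gl}(U)$-module of highest weight $(2,1^{q-1})$.

The identity matrix acts invertibly on $V$, so $H^\bullet(\mathfrak{gl}(V),V)=0$. The other rows of the Hochschild--Serre spectral sequence are $\Ext^\bullet_{\mathfrak{gl}(U)}(U,K_q)$. The identity of $U$ acts by $1$ on $U$ and by $q+1$ on $K_q$. The integral central Capelli element
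\[
 \sum_{i<j}\bigl((E_{ii}+1)E_{jj}-E_{ji}E_{ij}\bigr)
\]
acts by $0$ on $U$ and by $q^2-1$ on $K_q$. These Ext groups are therefore annihilated by the coprime integers $q$ and $q^2-1$, and so they vanish.
\end{example}

\end{document}
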